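\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\title{Survival patterns and the stability threshold\\ of random Lotka--Volterra systems}
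\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lotka--Volterra system with random interactions is a standard model of a large ecological community. Calculations from statistical physics predict that it has a unique stable equilibrium when the interaction strength $\sigma$ is below $\sqrt2$, and none when $\sigma$ is above $\sqrt2$. The available proofs use a Lyapunov function and stop at $\sigma=1/\sqrt2$.

We prove the prediction for independent Gaussian interactions. Let the mean interaction be neutral or competitive. For $\sigma<\sqrt2$, with probability exponentially close to one, there is exactly one uninvadable equilibrium. It is linearly stable and its abundances follow the predicted truncated Gaussian law. For $\sigma>\sqrt2$, with probability exponentially close to one, every equilibrium is linearly unstable. Both results come from an exact formula for the equilibria, obtained by describing each survival pattern through a positivity condition and a subdifferential condition.
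\end{abstract}

\section{Introduction}

Whether a large community of interacting species can rest at a stable equilibrium is a central question of theoretical ecology. The usual model for $n$ species with abundances $x_1,\dots,x_n\ge0$ is the Lotka--Volterra system
\begin{equation}\label{eq:LV}
\dot x_i=x_i\bigl(1-x_i+(Bx)_i\bigr),\qquad B=\frac{\sigma}{\sqrt n}A-\frac{\mu}{n}\one\one'.
\end{equation}
Here $A\in\R^{n\times n}$ has independent $\mathrm N(0,1)$ entries, $\one$ is the vector of ones, $\sigma>0$ is the strength of the interactions and $\mu\in\R$ is the mean level of competition.

May \cite{May} modelled the Jacobian at an equilibrium directly by a random matrix. For $k$ species with interactions of variance $\sigma^2/n$, his criterion for stability is $\sigma^2k/n<1$. In \eqref{eq:LV}, however, the community is not prescribed. All $n$ species coexist only if $\sigma$ is of order at most $(\log n)^{-1/2}$ \cite{BN}. For fixed $\sigma$ some species vanish, and the survivors are selected by the same matrix that decides their stability.

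Bunin \cite{Bunin} analysed this selection with the cavity method; see also Galla \cite{Galla} and the earlier work of Opper and Diederich \cite{OD} on replicator equations. The prediction is a transition at $\sigma=\sqrt2$. Below it there is a unique equilibrium that no absent species can invade. This equilibrium is stable, and its abundances have a truncated Gaussian distribution. Above it stability is lost. Ros, Roy, Biroli, Bunin and Turner \cite{Ros1,Ros2} computed the exponential growth rate of the number of equilibria by Kac--Rice and replica methods. They found that it becomes positive at $\sqrt2$ and that the equilibria are then unstable.

Rigorous results cover only a part of the first phase. A theorem of Takeuchi and Adachi \cite{TA} gives a unique, globally stable equilibrium when the symmetric part of $I-B$ is positive definite. For large $n$ this requires $\sigma\le1/\sqrt2$, and the range $\sigma<1/\sqrt2$ is treated by Clenet, Massol and Najim \cite{CMN}. In that range Gueddari, Hachem and Najim \cite{GHN} obtained the law of the abundances (with $\mu=0$, and also for correlated pairs $A_{ij},A_{ji}$), following the symmetric case in \cite{AHMN}. The gap between these theorems and the physical prediction is discussed in the survey \cite{survey}. To our knowledge, neither uniqueness and stability up to $\sqrt2$ nor the absence of stable equilibria beyond it has been proved before.

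Our starting point comes from high-dimensional regression. Bogdan, Dupuis, Graczyk, Ko{\l}odziejek, Skalski, Tardivel and Wilczy\'nski \cite[Theorem 3.1 and Remark 3.1]{SLOPE} studied the event that the SLOPE estimator has a given pattern. They showed that:
\begin{itemize}
\item[a)] the event is the intersection of a \emph{positivity condition}, for a linear system reduced to the pattern, and a \emph{subdifferential condition};
\item[b)] the two conditions involve independent parts of the Gaussian noise.
\end{itemize}
The system \eqref{eq:LV} does not come from a convex objective, but its equilibria solve a subdifferential inclusion and the same description applies. In ecology the two conditions are known as feasibility and non-invasibility, and they were used in \cite{Servan} for models with a sign symmetry. We evaluate both conditions for every pattern and sum over all $2^n$ patterns.

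The result is Theorem \ref{th:exact}. It says that the expected counting measure of the equilibria is the law of one shifted Gaussian vector, weighted by a determinant of mean one. From it we derive the two main results. Theorem \ref{th:below} gives uniqueness, linear stability and the law of the abundances for $\sigma<\sqrt2$. Theorem \ref{th:above} shows that for $\sigma>\sqrt2$ every equilibrium is unstable, although for $\mu>0$ the expected number of uninvadable ones is exponentially large.

The counting of equilibria of random non-gradient systems by the Kac--Rice formula follows \cite{FK,BFK}, and for the present model \cite{Ros1,Ros2}. The use of a first moment to prove that a random landscape is trivial appears in \cite{BCNS}. A growth rate equal to zero does not imply uniqueness, and the determinant alone does not decide stability. These two steps take up most of our proofs.

\subsection{Structure of the paper}

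Section \ref{sec:prelim} introduces survival patterns and the Gaussian model with which the equilibria are compared. Section \ref{sec:exact} states the exact formula and explains where $\sqrt2$ comes from. Section \ref{sec:asymp} contains the results for large $n$, and Section \ref{sec:disc} lists what remains open. The proofs are in Appendix \ref{app:proofs}. They use four auxiliary results on matrices, proved in Appendix \ref{app:aux}.

\section{Preliminaries and basic notions on survival patterns}\label{sec:prelim}

Throughout, $t=\sigma/\sqrt n$. For $u\in\R^n$ we write $u_+$ for its positive part and $\langle u\rangle=n^{-1}\sum_iu_i$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|\cdot\|_{\HS}$ the Hilbert--Schmidt norm. A standard normal variable $Z$ has density $\varphi$ and distribution function $\Phi$. The positive constants $c,C$ do not depend on $n$ and may change from line to line. Bounds involving them are asserted for all large $n$.

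\begin{definition}
The \emph{pattern} of $z\in\R^n$ is the set $S(z)=\{i:z_i>0\}$. An equilibrium $x\in[0,\infty)^n$ of \eqref{eq:LV} is \emph{saturated}, or uninvadable, if $1+(Bx)_i\le0$ whenever $x_i=0$.
\end{definition}

\subsection{Positivity and subdifferential conditions}

Let $\iota$ be the convex indicator function of $[0,\infty)^n$. The subdifferential $\partial\iota(x)=\{\pi:\pi\le0,\ \pi_{S(x)}=0\}$ depends on $x$ only through its pattern. The saturated equilibria are the solutions of $\one-(I-B)x\in\partial\iota(x)$. Equivalently, they are the vectors $x=z_+$, where
\begin{equation}\label{eq:fixed}
z=b\one+Bz_+
\end{equation}
with $b=1$. We will also need $b=-1$. Let $\Z_b$ be the set of solutions of \eqref{eq:fixed} with $z_+\ne0$, and let $N=|\Z_1|$ be the number of saturated equilibria. For $z$ with pattern $S$ put $M(z)=I-B_{SS}$.

\begin{proposition}\label{prop:pattern}
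The following statements hold almost surely.
\begin{enumerate}[(i)]
\item For $b=\pm1$ and $S\neq\emptyset$, the set $\Z_b$ contains an element with pattern $S$ if and only if
\[
\begin{cases}
x:=b\,(I-B_{SS})^{-1}\one>0 & \text{(positivity condition)},\\
\pi:=b\one+B_{S^cS}\,x<0 & \text{(subdifferential condition)}.
\end{cases}
\]
This element is then $z_S=x$, $z_{S^c}=\pi$.
\item $\displaystyle\sum_{z\in\Z_1}\sign\det M(z)=1+\sum_{z\in\Z_{-1}}\sign\det M(z)$.
\end{enumerate}
\end{proposition}

Part (ii) is an instance of the degree theory of linear complementarity problems \cite[Chapter 6]{CPS}.

\subsection{Stability}

At an equilibrium $x$ with pattern $S$, the Jacobian of \eqref{eq:LV} is block triangular. Its eigenvalues are the numbers $1+(Bx)_i$ for $i\notin S$, together with the eigenvalues of
\begin{equation}\label{eq:jac}
-\diag(x_S)(I-B_{SS}).
\end{equation}
The equilibrium is \emph{linearly stable} if all eigenvalues have negative real part. It is \emph{linearly unstable} if some eigenvalue has positive real part. An equilibrium that is not saturated is linearly unstable.

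\subsection{The Gaussian model}

\begin{definition}\label{def:model}
Let $h\sim\mathrm N(0,I_n)$. Let $\Delta$ be the unique real number for which $y=h+\Delta\one$ satisfies $\|y_+\|^2=n/\sigma^2$. Put
\[
a=\Delta+\mu\langle y_+\rangle,\qquad S=S(y),\qquad k=|S|,\qquad w=y_S,\qquad D=\diag(w).
\]
Let the columns of $V\in\R^{k\times(k-1)}$ be an orthonormal basis of $w^\perp$. Given $h$, let $G$ be a $k\times k$ matrix with independent $\mathrm N(0,1)$ entries, and define
\begin{gather*}
M=I+\frac\mu n\one\one'-\frac{h_Sw'}{\|w\|^2}-tGVV',\qquad W=V'D(I-tG)V,\qquad \overline W=V'DV,\\
f(\zeta)=\frac{\det(\zeta I+W)}{\det(\zeta I+\overline W)},\qquad \re\zeta\ge0 .
\end{gather*}
For $k=1$ we set $f=1$.
\end{definition}

The matrix $\overline W$ is positive definite, so $f$ is well defined. Its zeros are the negatives of the eigenvalues of $W$ in the closed left half-plane.

\section{Characterization of the law of the equilibria}\label{sec:exact}

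\begin{theorem}\label{th:exact}
For all $n\ge1$, $\sigma>0$, $\mu\in\R$ and every Borel function $\psi\ge0$,
\begin{equation}\label{eq:exact}
\E\sum_{b=\pm1}\sum_{z\in\Z_b}\psi\bigl(b,z,M(z)\bigr)
=\E\Bigl[\,|f(0)|\;\psi\bigl(\sign a,\ y/|a|,\ M\bigr)\Bigr].
\end{equation}
The map $h\mapsto(\sign a,y/|a|)$ is one-to-one on $\{a\neq0\}$. The eigenvalues of $DM$ are $a$ and the eigenvalues of $W$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[(i)]
\item Since $\E[f(0)\mid h]=1$, formula \eqref{eq:exact} gives $\E N=\E[|f(0)|;\,a>0]\ge\P(a>0)$. The excess is due to the equilibria with $\det M(z)<0$.
\item When $a>0$, the matrix \eqref{eq:jac} corresponds to $-DM/a$. Its eigenvalue $-1$ is well known \cite{Stone}. The other eigenvalues are those of $-W/a$, and $W$ does not involve $\mu$.
\end{enumerate}
\end{remark}

\begin{example}
For $n=1$ and $\mu=0$, a saturated equilibrium exists if and only if $\sigma A<1$. In the Gaussian model $f=1$, $y=1/\sigma$ and $a=1/\sigma-h$. Both sides of \eqref{eq:exact} give $\E N=\Phi(1/\sigma)$.
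\end{example}

\subsection{May's condition for the survivors}

Define $\Delta_\sigma$, $p_\sigma$, $m_\sigma$ and $a_\sigma$ by
\[
\E(Z+\Delta_\sigma)_+^2=\sigma^{-2},\qquad p_\sigma=\Phi(\Delta_\sigma),\qquad m_\sigma=\E(Z+\Delta_\sigma)_+,\qquad a_\sigma=\Delta_\sigma+\mu m_\sigma .
\]
These are the limits of $\Delta$, $k/n$, $\langle y_+\rangle$ and $a$, and the equations are those of the cavity method \cite{Bunin}. Gaussian integration by parts gives $\sigma^{-2}=p_\sigma+\Delta_\sigma m_\sigma$. Since $\E Z_+^2=1/2$, it follows that
\begin{equation}\label{eq:May}
\sign(1-\sigma^2p_\sigma)=\sign\Delta_\sigma=\sign(\sqrt2-\sigma).
\end{equation}
So a typical community in the Gaussian model satisfies May's condition exactly when $\sigma<\sqrt2$. This does not yet say anything about all equilibria. The weight $|f(0)|$ can be exponentially large, and atypical vectors $h$ could dominate \eqref{eq:exact}. For $\sigma>\sqrt2$ and $\mu>0$ they do.

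\section{Asymptotic probability of uniqueness and stability}\label{sec:asymp}

In this section $\sigma$ and $\mu$ are fixed and $n\to\infty$. We write $\mathcal W_2$ for the quadratic Wasserstein distance.

\subsection{Interaction strength below $\sqrt2$}

\begin{theorem}\label{th:below}
Let $\sigma<\sqrt2$.
\begin{enumerate}[(i)]
\item Suppose that $a_\sigma>0$, which is always the case for $\mu\ge0$. For every $\varepsilon>0$ there is $c>0$ such that the following holds with probability at least $1-e^{-cn}$. The system \eqref{eq:LV} has exactly one saturated equilibrium $x$. It is linearly stable, and
\[
\Bigl|\frac{|S(x)|}{n}-p_\sigma\Bigr|\le\varepsilon,\qquad
\mathcal W_2\Bigl(\frac1n\sum_i\delta_{x_i},\ \mathrm{Law}\frac{(Z+\Delta_\sigma)_+}{a_\sigma}\Bigr)\le\varepsilon .
\]
\item If $a_\sigma<0$, then with probability at least $1-e^{-cn}$ there is no saturated equilibrium.
\end{enumerate}
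\end{theorem}

The curve $a_\sigma=0$ is the boundary of the phase of unbounded growth predicted in \cite{Bunin}.

\subsection{Interaction strength above $\sqrt2$}

\begin{theorem}\label{th:above}
Let $\sigma>\sqrt2$ and $\mu\in\R$. There is $c>0$ for which the following statements hold.
\begin{enumerate}[(i)]
\item With probability at least $1-e^{-cn}$, every equilibrium of \eqref{eq:LV} in $[0,\infty)^n$ is linearly unstable.
\item If $\mu>0$, then $\E N\ge e^{cn}$.
\end{enumerate}
\end{theorem}

Part (ii) confirms the sign of the annealed growth rate computed in \cite{Ros1}. The principle of linearized stability turns the two theorems into a sharp threshold.

\begin{corollary}
Let $\mu\ge0$. The probability that \eqref{eq:LV} has a Lyapunov stable equilibrium in $[0,\infty)^n$ tends to $1$ if $\sigma<\sqrt2$, and to $0$ if $\sigma>\sqrt2$.
\end{corollary}

\begin{remark}
A convergent trajectory that starts in $(0,\infty)^n$ has a saturated limit. In Theorem \ref{th:below}(i), the equilibrium $x$ is therefore the only possible limit of such a trajectory. In Theorem \ref{th:above}(i) there are finitely many equilibria, all linearly unstable. By the centre-stable manifold theorem, the initial conditions with a convergent trajectory then form a Lebesgue null set.
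\end{remark}

\section{Discussion}\label{sec:disc}

We have located the threshold for the existence of a stable equilibrium in \eqref{eq:LV} and proved uniqueness below it. Equation \eqref{eq:fixed} also describes the fixed points of a random threshold-linear neural network, for which a transition at $\sqrt2$ is predicted as well \cite{KS}. The uniqueness statement applies to those networks without change.

Several questions are not settled here. For $1/\sqrt2\le\sigma<\sqrt2$ we prove local stability, and we do not prove that every positive trajectory converges. For $\sigma>\sqrt2$ the exponential number of equilibria is obtained only in expectation. The boundary cases $\sigma=\sqrt2$ and $a_\sigma=0$ are not treated. Finally, the exact formula uses independent Gaussian entries. Other entry distributions, and correlations between $A_{ij}$ and $A_{ji}$, need further arguments.

\appendix

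\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition \ref{prop:pattern}}

Almost surely all principal minors of $I-B$ are nonzero. On the set of vectors with pattern $S$, equation \eqref{eq:fixed} reads $(I-B_{SS})z_S=b\one$ and $z_{S^c}=b\one+B_{S^cS}z_S$. Given $B_{SS}$, the vector $\pi$ has a density, so almost surely it has no zero coordinate. This proves (i).

The map $F(z)=z-Bz_+$ is continuous and positively homogeneous. It vanishes only at $0$, because the principal minors are nonzero. Hence $F$ is proper and its Brouwer degree is the same at every point. Near a solution of $F(z)=\pm\one$ it is linear, with determinant $\det M(z)$. The only solution with $z_+=0$ is $z=-\one$ for $b=-1$, and there the determinant is $1$. Computing the degree at $\one$ and at $-\one$ gives (ii). \qed

\subsection{Proof of Theorem \ref{th:exact}}

For $b=\pm1$ and $z$ with $z_+\ne0$ put
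\[
\tau=t\|z_+\|,\qquad h(b,z)=\frac{z-(b-\mu\langle z_+\rangle)\one}{\tau}.
\]
The vector $z/\tau$ differs from $h(b,z)$ by a multiple of $\one$, and its positive part has norm $1/t$. So for $h=h(b,z)$, Definition \ref{def:model} gives $y=z/\tau$ and $a=b/\tau$. Conversely, if $a\ne0$, then $h=h(\sign a,y/|a|)$. Thus $(b,z)\mapsto h(b,z)$ is a bijection onto $\{a\neq0\}$. The set $\{a=0\}$ is null, because adding $s\one$ to $h$ leaves $y$ unchanged and replaces $a$ by $a-s$.

Next, $Mw=a\one$, and so $DMw=aw$. Since $V'D\one=V'w=0$ and $w'V=0$, we have $V'DMV=W$. Hence $DM$ is block triangular in the basis $(w,V)$, with diagonal blocks $a$ and $W$. The same holds for $\overline M=M+tGVV'$, with $\overline W$ in place of $W$. For $a\neq0$ this gives
\begin{equation}\label{eq:ratio}
\det\overline M\ne0,\qquad \det M/\det\overline M=f(0).
\end{equation}

Now fix $b$ and a nonempty pattern $S$ of size $k$. For $z$ with this pattern write $x=z_S$ and $h=h(b,z)$. Equation \eqref{eq:fixed} is equivalent to $A_{SS}x=\|x\|h_S$ and $A_{S^cS}x=\|x\|h_{S^c}$. Let $\varphi_k$ be the standard Gaussian density on $\R^k$.

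\emph{Positivity condition.} The affine Gaussian field $x\mapsto(I-B_{SS})x-b\one$ on $(0,\infty)^k$ has covariance $\tau^2I$ at $x$. Its density at $0$ is $\tau^{-k}\varphi_k(h_S)$, and its derivative is $I-B_{SS}$. Conditionally on the field vanishing at $x$, the matrix $A_{SS}$ has the law of $h_Sx'/\|x\|+GVV'$. Then $I-B_{SS}$ has the law of $M$, since $x=\tau w$ and $t=1/\|w\|$. The weighted Kac--Rice formula \cite[Theorem 6.4]{AW} shows that the zero $x$ of the field satisfies
\[
\E\bigl[g(x,I-B_{SS});\,x>0\bigr]=\int_{(0,\infty)^k}\tau^{-k}\varphi_k(h_S)\,\E_G\bigl[|\det M|\,g(x,M)\bigr]\,dx .
\]
This holds for bounded continuous $g$, and hence for all Borel $g\ge0$.

\emph{Subdifferential condition.} The block $A_{S^cS}$ is independent of $A_{SS}$. Given $A_{SS}$, the vector $\pi$ therefore has density $\tau^{-(n-k)}\varphi_{n-k}(h_{S^c})$ at the point $z_{S^c}$.

By Proposition \ref{prop:pattern}(i), the contribution of $(b,S)$ to the left side of \eqref{eq:exact} is
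\[
\int_{\{S(z)=S\}}\tau^{-n}\varphi_n(h)\,\E_G\bigl[|\det M|\,\psi(b,z,M)\bigr]\,dz .
\]
In the interior of this orthant,
\[
\tau\,dh=dz+\frac\mu n\one\,(\one'dx)-h\,\frac{w'dx}{\|w\|^2}.
\]
So $\tau$ times the derivative of $z\mapsto h$ is block triangular, with diagonal blocks $\overline M$ and $I$. Hence $dh=\tau^{-n}|\det\overline M|\,dz$. Changing variables, using \eqref{eq:ratio} and summing over $(b,S)$ proves \eqref{eq:exact}. \qed

\subsection{Lemmas on the Gaussian model}

\begin{lemma}\label{lem:typical}
For every $\varepsilon>0$, with probability at least $1-e^{-cn}$, the quantities $\Delta$, $k/n$, $\langle y_+\rangle$, $a$ are within $\varepsilon$ of $\Delta_\sigma$, $p_\sigma$, $m_\sigma$, $a_\sigma$, and $\mathcal W_2(n^{-1}\sum_i\delta_{y_i},\mathrm N(\Delta_\sigma,1))\le\varepsilon$.
\end{lemma}

\begin{proof}
The $\mathcal W_2$ distance between the empirical law of $h$ and $\mathrm N(0,1)$ has mean $o(1)$ and is $n^{-1/2}$-Lipschitz in $h$. It exceeds any fixed positive number with probability at most $e^{-cn}$. The functional $\int(u+\Delta)_+^2\,d\nu(u)$ is $\mathcal W_2$-continuous in $\nu$ and nondecreasing in $\Delta$, strictly so for Gaussian $\nu$. This gives the claim for $\Delta$. The other claims follow by continuity, since $\mathrm N(0,1)$ has no atoms.
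\end{proof}

\begin{lemma}\label{lem:small}
For every set of indices $J$, the law of $y_J$ restricted to $(0,1/(2\sigma)]^J$ has a density bounded by $2\sqrt n$. Consequently, for small $\delta>0$ and all $\eta>0$,
\begin{gather}
\P(\min_iw_i\le\delta)\le2n^{3/2}\delta,\qquad
\P\bigl(|\{i:w_i\le\delta\}|\ge\eta n\bigr)\le2\sqrt n\,2^n\delta^{\eta n},\label{eq:small1}\\
\E\Lambda_\delta^{1/2}\le2\sqrt n\,e^{C\sqrt\delta\,n},\qquad\text{where }\Lambda_\delta=\prod_{i\in S}(1+\delta/w_i).\label{eq:small2}
\end{gather}
\end{lemma}

\begin{proof}
Fix $h_{J^c}$ and consider the region where $y_J\in(0,1/(2\sigma)]^J$. There $\|(y_+)_{J^c}\|^2=n/\sigma^2-\|y_J\|^2\ge n/(4\sigma^2)$. So $y_J$ determines $\Delta$, and the map $h_J\mapsto y_J$ is one-to-one. Since $\partial\Delta/\partial h_j=-(y_j)_+/\|y_+\|_1$, its Jacobian is
\[
\frac{\|(y_+)_{J^c}\|_1}{\|y_+\|_1}\ge\frac{\sqrt n/(2\sigma)}{n/\sigma}=\frac1{2\sqrt n}.
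\]
The density of $h_J$ is at most $1$, which gives the first claim. The bounds \eqref{eq:small1} are union bounds. For \eqref{eq:small2}, use
\[
(1+\delta/u)^{1/2}\le(1+2\sigma\delta)^{1/2}\bigl(1+\sqrt{\delta/u}\;1_{\{u\le1/(2\sigma)\}}\bigr),\qquad u>0,
\]
expand the product over subsets $J$, and integrate each term.
\end{proof}

The size of the weight $|f(0)|$ is described by the continuous nondecreasing function
\[
R(p)=\begin{cases}0,&\sigma^2p\le1,\\[2pt] \frac p2\,(s-1-\log s)\ \text{ with }s=1/(\sigma^2p),&\sigma^2p>1.\end{cases}
\]
For a deterministic complex matrix $H$, the expansion of $\det(I-tHG)$ in minors of $G$ is orthogonal, and a minor of order $j$ has second moment $j!$. With $e_j$ the $j$th elementary symmetric function of the eigenvalues, this gives
\begin{equation}\label{eq:second}
\E|\det(I-tHG)|^2=\sum_{j\ge0}t^{2j}j!\,e_j(HH^*)\le\sum_{j\ge0}(t\|H\|_{\HS})^{2j}.
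\end{equation}

\begin{lemma}\label{lem:H}
For $\re\zeta\ge0$ put $H(\zeta)=V(\zeta I+\overline W)^{-1}V'D$ and $T(\zeta)=D(\zeta I+D)^{-1}$. Let $\chi=\sqrt k\,\|w\|/\|w\|_1$, so that $1\le\chi\le\min\{\sqrt k,1/(\sigma\langle y_+\rangle)\}$. Then:
\begin{enumerate}[(i)]
\item $f(\zeta)=\det(I-tH(\zeta)G)$;
\item $\|T(\zeta)\|\le1$, and $H(\zeta)-T(\zeta)$ has rank one and norm at most $3\chi^2$;
\item $t\|H(\zeta)\|_{\HS}\le1/|\zeta|$ and $\|\frac{d}{d\zeta}H(\zeta)\|\le\|H(\zeta)\|/\min_iw_i$;
\item $\E[f(0)^2\mid h]\le Cn^2e^{2nR(k/n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\det(I-PQ)=\det(I-QP)$. For (ii), the formula for the inverse of a compression gives
\[
H=T-\frac{(T\one)(Tw)'}{w'T\one}.
\]
We have $\|Tw\|\le\|w\|$ and $\|T\one\|\le\min\{\sqrt k,\|w\|/|\zeta|\}$. The numbers $1/(w_i+\zeta)$ lie in one quadrant, so by the Cauchy--Schwarz inequality
\[
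|w'T\one|\ge\frac1{\sqrt2}\sum_i\frac{w_i^2}{w_i+|\zeta|}\ge\frac{\|w\|_1^2}{\sqrt2\,(\|w\|_1+k|\zeta|)}.
\]
Hence $\|H-T\|\le\sqrt2(\chi+\chi^2)\le3\chi^2$.

For (iii), note that $t\|D\|_{\HS}=1$, that $\|(\zeta I+\overline W)^{-1}\|\le1/\max\{|\zeta|,\min_iw_i\}$, and that $\frac d{d\zeta}H=-V(\zeta I+\overline W)^{-1}V'H$.

Finally, $H(0)=I-\one w'/(w'\one)$ has one singular value at most $\chi$ and all others at most $1$. By \eqref{eq:second},
\[
\E[f(0)^2\mid h]\le k\sum_{j\le k}t^{2j}\frac{k!}{(k-j)!}.
\]
If $t^2k\le1$, every term of the sum is at most $1$. Otherwise the sum is at most $k!\,t^{2k}e^{1/t^2}\le e\sqrt k\,e^{2nR(k/n)}$.
\end{proof}

The next lemma is the reason for uniqueness. Below the threshold, the cost of violating May's condition exceeds the gain in the determinant.

\begin{lemma}\label{lem:LD}
If $\sigma<\sqrt2$, then $\E[|f(0)|;\,\sigma^2k>n]\le e^{-cn}$.
\end{lemma}

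\begin{proof}
We may assume $\sigma>1$. By \eqref{eq:May} and Lemma \ref{lem:typical}, $\P(\sigma^2k>n)\le e^{-c_0n}$ for some $c_0>0$. Choose $p_0\in(\sigma^{-2},1)$ with $R(p_0)<c_0/2$. By Lemma \ref{lem:H}(iv), the values $k/n\in(\sigma^{-2},p_0]$ contribute at most $Cne^{-c_0n/2}$.

Let $j>p_0n$, and put $p=(j-1)/(n-1)$ and $s=1/(\sigma^2p)$. For large $n$ we have $p>\sigma^{-2}>1/2$, and $s$ is bounded away from $0$ and $1$. Order the coordinates as $h_{(1)}\ge\dots\ge h_{(n)}$. If $k\ge j$, then $\Delta>-h_{(j)}$, and therefore
\[
\sum_{i<j}(h_{(i)}-h_{(j)})^2\le n/\sigma^2 .
\]
We integrate over $r=h_{(j)}$ and apply Markov's inequality with the exponent $\theta=1/s-1>0$:
\[
\P(k\ge j)\le n\binom{n-1}{j-1}e^{\theta n/(2\sigma^2)}\int\varphi(r)\,\Phi(r)^{n-j}\Bigl(\int_0^\infty\varphi(r+u)e^{-\theta u^2/2}du\Bigr)^{j-1}dr .
\]
The inner integral equals $\sqrt s\,e^{-(1-s)r^2/2}\Phi(-r\sqrt s)$. Moreover $(n-1)/\sigma^2=(j-1)s$. With $\mathrm{Ent}$ the binary entropy, we obtain
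\[
\P(k\ge j)\le Cn\exp\bigl\{(n-1)\bigl(\sup_r\Theta(r)-R(p)\bigr)\bigr\},
\]
where
\[
\Theta(r)=\mathrm{Ent}(p)+(1-p)\log\Phi(r)+p\log\Phi(-r\sqrt s)-\tfrac12p(1-s)r^2 .
\]
The function $\Theta$ is concave. Its derivative at $0$ is $\sqrt{2/\pi}\,(1-p-p\sqrt s)$, which is negative because $p\sqrt s\ge ps=\sigma^{-2}>1/2>1-p$. Thus for $r\ge0$,
\[
\Theta(r)\le\Theta(0)\le\mathrm{Ent}(\sigma^{-2})-\log2<0 .
\]
For $r\le0$ we have $\Phi(-r\sqrt s)\le\Phi(-r)$, and Pinsker's inequality gives
\[
\Theta(r)\le-2\bigl(p-\Phi(-r)\bigr)^2-\tfrac12p(1-s)r^2 .
\]
This is bounded away from $0$, since $p-1/2$ and $1-s$ are. So $\sup_r\Theta(r)\le-c$, uniformly in $j$. As $nR(j/n)=(n-1)R(p)+O(1)$, the claim follows from Lemma \ref{lem:H}(iv) by summing over $j$.
\end{proof}

\subsection{Proof of Theorem \ref{th:below}}

Let $\mathcal T$ be the set of $h$ that satisfy the conclusions of Lemma \ref{lem:typical} and $\min_iw_i\ge e^{-\kappa n}$, with $\kappa>0$ chosen below. We take the tolerance in that lemma so small that, on $\mathcal T$:
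\begin{itemize}
\item $a$ has the sign of $a_\sigma$;
\item $\sigma^2k/n$ is bounded away from $1$ from below, which is possible by \eqref{eq:May}, and $\chi$ is bounded;
\item if $a_\sigma>0$, the vector $x=y_+/a$ satisfies the two inequalities in (i).
\end{itemize}
By Lemmas \ref{lem:typical} and \ref{lem:small}, $\P(h\notin\mathcal T)\le e^{-cn}$. Lemmas \ref{lem:H}(iv) and \ref{lem:LD} then give
\begin{equation}\label{eq:atyp}
\E[|f(0)|;\,h\notin\mathcal T]\le\E[|f(0)|;\,\sigma^2k>n]+Cn\,\P(h\notin\mathcal T)\le e^{-cn}.
\end{equation}
If $a_\sigma<0$, then $\{a>0\}$ is disjoint from $\mathcal T$. So $\E N\le e^{-cn}$ by Theorem \ref{th:exact}, which proves (ii). From now on $a_\sigma>0$.

\emph{Stability.} Fix $h\in\mathcal T$. By Lemma \ref{lem:H}(ii) there are $C_0$ and $\rho<1$, not depending on $\kappa$, such that for all $\re\zeta\ge0$,
\[
\|H(\zeta)\|\le C_0,\qquad t\|H(\zeta)\|_{\HS}\le t(\sqrt k+3\chi^2)\le\rho .
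\]
By Lemma \ref{lem:smin}, for each such $\zeta$ the smallest singular value of $I-tH(\zeta)G$ exceeds some $c_1>0$ with probability at least $1-e^{-c_1n}$. Choose $\kappa=c_1/4$.

With probability at least $1-e^{-cn}$ we have $\|G\|\le3\sqrt n$. On this event, Lemma \ref{lem:H}(iii) shows that $\|tH(\zeta)G\|<1$ for $|\zeta|\ge n$, and that $\zeta\mapsto tH(\zeta)G$ is Lipschitz with constant $Ce^{\kappa n}$. The half-disc $\{|\zeta|\le n,\ \re\zeta\ge0\}$ has a net of mesh $ce^{-\kappa n}$ with at most $Cn^2e^{2\kappa n}$ points. A union bound over the net shows that, with probability at least $1-e^{-cn}$, the matrix $I-tH(\zeta)G$ is invertible for all $\re\zeta\ge0$. Then $f$ has no zero, so all eigenvalues of $W$ have positive real part. By the Cauchy--Schwarz inequality and Lemma \ref{lem:H}(iv),
\begin{equation}\label{eq:unst}
\E\bigl[|f(0)|;\ h\in\mathcal T,\ W\text{ has an eigenvalue with }\re\le0\bigr]\le e^{-cn}.
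\end{equation}

\emph{Uniqueness.} Combine \eqref{eq:atyp} and \eqref{eq:unst} with Theorem \ref{th:exact} and Markov's inequality. With probability at least $1-e^{-cn}$, every pair $(b,z)$ with $z\in\Z_b$ has $h(b,z)\in\mathcal T$, and all eigenvalues of $\diag(z_S)M(z)$ have positive real part.

On this event $\Z_{-1}$ is empty, because $a>0$ on $\mathcal T$. Every $z\in\Z_1$ gives a linearly stable equilibrium and has $\det M(z)>0$. Proposition \ref{prop:pattern}(ii) now reads $N=1$. The unique equilibrium is $y_+/a$ for some $h\in\mathcal T$, so it satisfies the two inequalities. \qed

\subsection{Proof of Theorem \ref{th:above}}

(i) Let $\mathcal S$ be the event that all eigenvalues of $W$ have nonnegative real part. Equilibria that are not saturated are linearly unstable. By Theorem \ref{th:exact} it is therefore enough to show that
\[
\E[|f(0)|;\,\mathcal S]\le e^{-cn}.
\]
By \eqref{eq:May}, $p_\sigma>\sigma^{-2}$. Lemma \ref{lem:typical} gives $\P(2k/n\le\sigma^{-2}+p_\sigma)\le e^{-c_0n}$ for some $c_0>0$. Choose $p_0\in(\sigma^{-2},(\sigma^{-2}+p_\sigma)/2)$ with $R(p_0)<c_0/2$. By Lemma \ref{lem:H}(iv), the event $\{k\le p_0n\}$ contributes at most $e^{-cn}$.

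\emph{Choice of constants.} Put $\varepsilon=R(p_0)/10>0$ and $K=2R(1)+2$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:H}(iv), any event of probability $O(e^{-Kn})$ contributes $O(ne^{-n})$. Let $\eta\le\sigma^{-2}$ be given by Lemma \ref{lem:lower} for this $\varepsilon$. By \eqref{eq:small1} there is $\delta_0>0$ such that, outside an event of probability $e^{-Kn}$, at most $\eta n/2$ of the $w_i$ are smaller than $\delta_0$. Call $h$ \emph{regular} if this holds and $k>p_0n$. By \eqref{eq:small2} we can fix $\delta\in(0,\eta\delta_0]$ with $\E\Lambda_\delta^{1/2}\le e^{\varepsilon n}$.

Fix a regular $h$ and write $R=R(k/n)\ge10\varepsilon$. We have $\langle y_+\rangle\ge\delta_0/(2\sigma^2)$, so $\|H(\zeta)\|$ is bounded by Lemma \ref{lem:H}(ii).

\emph{A small determinant is unlikely.} All but $\eta n/2$ diagonal entries of $T(\delta)$ lie in $[1-\eta,1]$. By interlacing, all but $\eta n/2+2$ singular values of the real matrix $H(\delta)$ lie there too. Lemma \ref{lem:lower}, with $u=R-\varepsilon$, gives
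\begin{equation}\label{eq:lowf}
\P\bigl(|f(\delta)|\le e^{\varepsilon n}\mid h\bigr)\le e^{-n(R-2\varepsilon)}.
\end{equation}

\emph{Stability forces a small determinant.} There is $C_1$ such that $\|W\|_{\HS}^2$ and $\|\overline W\|_{\HS}^2$ are at most $C_1n$ outside an event of probability $e^{-Kn}$. This follows from $\|W\|_{\HS}\le\|D\|_{\HS}(1+t\|G\|)$ and the Gaussian tail of $\|G\|$. Let $\varepsilon'$ and $\zeta_1,\dots,\zeta_m$ be given by Lemma \ref{lem:potential} for $C_1,\delta,\varepsilon$. The variable $\tr W-\tr\overline W$ is a centred Gaussian with variance at most $t^2\|D\|_{\HS}^2=1$. Also $t\|H(\zeta_j)\|_{\HS}\le1/2$ by Lemma \ref{lem:H}(iii), and $H(0)-I$ has rank one. By Lemma \ref{lem:upper}, outside an event of probability $O(e^{-Kn})$ we have, in addition,
\[
|\tr W-\tr\overline W|\le\varepsilon'n,\qquad \max_j|f(\zeta_j)|\le e^{\varepsilon'n},\qquad |f(0)|\le e^{n(R+\varepsilon)}.
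\]
Suppose that these bounds and $\mathcal S$ hold. Lemma \ref{lem:potential} gives $|f(\delta)|\le e^{\varepsilon n}$. Moreover $|\det W|\le|\det(\delta I+W)|$ on $\mathcal S$, and $\det(\delta I+\overline W)\le\Lambda_\delta\det\overline W$ by Cauchy interlacing. Hence $|f(0)|\le\Lambda_\delta e^{\varepsilon n}$. The geometric mean of the two bounds on $|f(0)|$ is
\[
|f(0)|\le\Lambda_\delta^{1/2}e^{n(R/2+\varepsilon)}.
\]

Together with \eqref{eq:lowf}, this shows that for regular $h$,
\[
\E[|f(0)|;\,\mathcal S\mid h]\le\Lambda_\delta^{1/2}e^{-n(R/2-3\varepsilon)}+O(ne^{-n})\le\Lambda_\delta^{1/2}e^{-2\varepsilon n}+O(ne^{-n}).
\]
Averaging over $h$ proves (i).

\medskip
(ii) Put $s=2/\sigma^2<1$. Let $Y$ equal $\sqrt s\,|Z|$ or $-|Z|$, each with probability $1/2$. Then $\E Y_+^2=\sigma^{-2}$ and $\E Y=-(1-\sqrt s)/\sqrt{2\pi}$. The relative entropy of the law of $Y+\delta$ with respect to $\mathrm N(0,1)$ is
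\[
\mathcal I_\delta=R(1/2)-\delta\,\frac{1-\sqrt s}{\sqrt{2\pi}}+\frac{\delta^2}2 .
\]
Fix $\delta\in(0,\mu\,\E Y_+)$ so small that $\mathcal I_\delta<R(1/2)$. If the $h_i$ were independent copies of $Y+\delta$, we would have $\Delta\to-\delta$, $k/n\to1/2$ and $a\to\mu\,\E Y_+-\delta>0$ in probability. The standard change of measure therefore gives, for every $\varepsilon>0$,
\[
\P(a>0,\ |k/n-1/2|\le\varepsilon)\ge e^{-n\mathcal I_\delta-o(n)}.
\]
At least $k-2$ singular values of $H(0)$ equal $1$. For small $\varepsilon$, Lemma \ref{lem:lower} with $u=2\varepsilon$ shows that $\E[|f(0)|\mid h]\ge\frac12e^{n(R(k/n)-2\varepsilon)}$ on this event. Since $\E N=\E[|f(0)|;\,a>0]$ and $R$ is continuous, taking $\varepsilon$ small proves (ii). \qed

\section{Auxiliary results on matrices}\label{app:aux}

In this appendix $k\le n$ is deterministic, $G$ is a $k\times k$ matrix with independent $\mathrm N(0,1)$ entries, and $H$ is a deterministic $k\times k$ matrix.

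\subsection{The smallest singular value}

We use the following theorem of Bandeira, Boedihardjo and van Handel \cite[Theorem 2.10]{BBvH}. Let $X=X_0+\sum_ig_iX_i$, where the $X_i$ are Hermitian $d\times d$ matrices and the $g_i$ are independent standard Gaussians. Let $X_{\rm free}=X_0\otimes1+\sum_iX_i\otimes s_i$, where $(s_i)$ is a free semicircular family. Put $\varsigma^2=\|\sum_{i\ge1}X_i^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $X$. Then, with probability at least $1-e^{-u^2}$, every eigenvalue of $X$ lies within
\begin{equation}\label{eq:BBvH}
C\bigl(\sqrt{v\varsigma}\,(\log d)^{3/4}+vu\bigr)
\end{equation}
of $\spec(X_{\rm free})$, where $C$ is universal. (Their parameter $\sigma_*$ multiplies $u$ and is at most $v$.)

\begin{lemma}\label{lem:smin}
For every $C_0$ and $\rho<1$ there is $c>0$ with the following property. If $H$ is complex, $\|H\|\le C_0$ and $t\|H\|_{\HS}\le\rho$, then the smallest singular value of $I-tHG$ exceeds $c$ with probability at least $1-e^{-cn}$.
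\end{lemma}

\begin{proof}
Apply \eqref{eq:BBvH} to the Hermitian dilation of $I-tHG$. Here $\varsigma\le\sigma C_0$ and $v\le\sqrt2\,tC_0$. For $u$ a small multiple of $\sqrt n$, the quantity \eqref{eq:BBvH} is an arbitrarily small constant. It is thus enough to bound the norm of the inverse of
\[
I-t\sum_{i,j}HE_{ij}\otimes s_{ij},
\]
where the $E_{ij}$ are the matrix units.

On Fock space, $s_{ij}=l_{ij}+l_{ij}^*$ with $l_{ij}^*l_{i'j'}=\delta_{ii'}\delta_{jj'}$. Put $\mathcal C=t\sum HE_{ij}\otimes l_{ij}$ and $\mathcal A=t\sum HE_{ij}\otimes l_{ij}^*$. For every matrix $P$,
\[
\mathcal C^*\mathcal C=t^2\|H\|_{\HS}^2\,I,\qquad
\mathcal A(P\otimes1)\mathcal A^*=t^2\tr(P)\,HH^*\otimes1,\qquad
\mathcal A\mathcal C=t^2HH'\otimes1,
\]
where $H'$ is the transpose. Hence $\|\mathcal C\|\le\rho$, $\|\mathcal A^j\|\le\sigma C_0\rho^{j-1}$ and $\|\mathcal A\mathcal C\|=O(1/n)$. By Neumann series, $I-\mathcal A$ and $I-\mathcal C$ have uniformly bounded inverses. For large $n$ so does
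\[
I-\mathcal A-\mathcal C=(I-\mathcal A)(I-\mathcal C)-\mathcal A\mathcal C.\qedhere
\]
\end{proof}

\subsection{Tails of the determinant}

For $\gamma>0$ and a matrix $Q$ with at most $n$ rows, put $\ell_\gamma(Q)=\frac12\log\det(QQ^*+\gamma^2I)$. This function is $\sqrt n/(2\gamma)$-Lipschitz for the Hilbert--Schmidt norm. If $\|H\|\le C_0$, then $\ell_\gamma(I-tHG)$ is a $\sigma C_0/(2\gamma)$-Lipschitz function of $G$. Therefore
\begin{equation}\label{eq:conc}
\P\bigl(|\ell_\gamma(I-tHG)-\text{median}|>\varepsilon n\bigr)\le e^{-cn^2}.
\end{equation}

We also use a standard fact from the proof of the circular law \cite[Section 4]{BC}. For $\xi>0$, the empirical law of the singular values of $\xi I-G/\sqrt k$ converges to a compactly supported law $\nu_\xi$. The integral $\int\log u\,d\nu_\xi(u)$ equals $(\xi^2-1)/2$ for $\xi\le1$, and $\log\xi$ for $\xi\ge1$. After rescaling, if $k/n\to p>0$, then
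\begin{equation}\label{eq:circ}
n^{-1}\ell_\gamma(I-tG)\to R_\gamma(p)\ \text{ in probability},\qquad R_\gamma(p)\downarrow R(p)\ \text{ as }\gamma\downarrow0 .
\end{equation}

\begin{lemma}\label{lem:upper}
Fix $C_0,K,\varepsilon>0$. Let $n/\sigma^2\le k\le n$ and $\|H\|\le C_0$. For large $n$, each of the following bounds holds with probability at least $1-e^{-Kn}$:
\begin{enumerate}[(i)]
\item $\log|\det(I-tHG)|\le n(R(k/n)+\varepsilon)$, if $H-I$ has rank at most one;
\item $\log|\det(I-tHG)|\le\varepsilon n$, if $t\|H\|_{\HS}\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\log|\det Q|\le\ell_\gamma(Q)$. By \eqref{eq:conc}, it is enough to bound the median of $\ell_\gamma(I-tHG)$ for some fixed $\gamma$.

In (i) we may pass to a subsequence along which $k/n\to p$. By interlacing, $\ell_\gamma(I-tHG)$ and $\ell_\gamma(I-tG)$ differ by $O(1)$ when $\|G\|\le3\sqrt n$. The claim follows from \eqref{eq:circ} with $\gamma$ small.

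In (ii), Lemma \ref{lem:smin} gives $\ell_\gamma(I-tHG)\le\log|\det(I-tHG)|+n\gamma^2/(2c^2)$ with probability tending to one. The determinant has second moment at most $4/3$ by \eqref{eq:second}. Again take $\gamma$ small.
\end{proof}

The proof of the next lemma uses the device of removing a few rows, and the negative second moment identity, from Tao and Vu \cite{TV}.

\begin{lemma}\label{lem:lower}
For every $\varepsilon>0$ there is $\eta>0$ such that the following holds for large $n$. Let $n/\sigma^2\le k\le n$, and let $H$ be real with at least $k-\eta n$ singular values in $[1-\eta,1]$. Then for all $u\in[0,R(1)]$,
\[
\P\bigl(\log|\det(I-tHG)|\le n(R(k/n)-u)\bigr)\le e^{-n(u-\varepsilon)}.
\]
\end{lemma}

\begin{proof}
It suffices to prove the bound with $\varepsilon$ replaced by a fixed multiple of it. Choose $\alpha\in(0,1)$ with $(1-\alpha)R(1)\le\varepsilon$. Call an event \emph{negligible} if its probability is $O(e^{-(R(1)+1)n})$. The small constants $\theta,c_1,\gamma,\eta$ are chosen below, in this order.

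By orthogonal invariance of $G$, we may take $H$ diagonal, with its first $k'\ge k-\eta n$ entries in $[1-\eta,1]$. Let $H_0$ and $G_0$ be the leading $k'\times k'$ blocks of $H$ and $G$, and put $Q=H_0^{-1}-tG_0$. Let $m=\lfloor\theta n\rfloor$, and let $Q_1$ consist of the first $k'-m$ rows of $Q$. Then
\begin{equation}\label{eq:factor}
|\det(I-tHG)|=\det H_0\cdot\det(Q_1Q_1')^{1/2}\cdot\Xi,\qquad \Xi=\prod_{j=1}^md_j\prod_{i=k'+1}^k|q_i| .
\end{equation}
Here $d_j$ is the distance from row $k'-j+1$ of $Q$ to the span of the preceding rows. The number $q_i$ is the ratio of the leading principal minors of $I-tHG$ of orders $i$ and $i-1$.

Given the preceding rows, $d_j$ is the norm of a shifted $j$-dimensional Gaussian vector with covariance $t^2I$. By Anderson's inequality, its conditional moment of order $-\alpha$ is at most $C_\alpha(n/j)^{\alpha/2}$. Given the first $i-1$ rows of $G$, the ratio $q_i$ is Gaussian with mean $1$. Its conditional absolute moment of order $-\alpha$ is at most $C_\alpha$, whatever the variance. Hence, for $\theta$ and $\eta$ small,
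\begin{equation}\label{eq:Xi}
\E\,\Xi^{-\alpha}\le C_\alpha^{m+\eta n}(n^m/m!)^{\alpha/2}\le e^{\varepsilon n}.
\end{equation}

We now bound the middle factor in \eqref{eq:factor}. Outside a negligible event, $\|Q\|\le C$. For $\gamma\le1$ and $\theta$ small, Fischer's inequality then gives
\[
\ell_\gamma(Q_1)\ge\ell_\gamma(Q)-m\log(C+1)\ge\ell_\gamma(Q)-\varepsilon n .
\]
The span of all rows of $Q_1$ but one has codimension $m+1$. The distance from the remaining row to this span is at most $c_1$ with probability at most $(ec_1^2/(\sigma^2\theta))^{(m+1)/2}$. For $c_1$ small, all these distances exceed $c_1$ outside a negligible event. The trace of $(Q_1Q_1')^{-1}$ is the sum of their inverse squares, so it is at most $n/c_1^2$. For $\gamma$ small,
\[
\tfrac12\log\det(Q_1Q_1')\ge\ell_\gamma(Q_1)-\gamma^2n/(2c_1^2)\ge\ell_\gamma(Q_1)-\varepsilon n .
\]
For $\eta$ small, the Lipschitz bound gives $\ell_\gamma(Q)\ge\ell_\gamma(I-tG_0)-\varepsilon n$. Also $\det H_0\ge e^{-\varepsilon n}$ and $R(k'/n)\ge R(k/n)-\varepsilon$. Finally, by \eqref{eq:conc} and \eqref{eq:circ}, applied along subsequences, $\ell_\gamma(I-tG_0)\ge n(R(k'/n)-\varepsilon)$ outside a negligible event.

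Altogether, $\log|\det(I-tHG)|\ge n(R(k/n)-6\varepsilon)+\log\Xi$ outside a negligible event. By \eqref{eq:Xi} and Markov's inequality,
\[
\P\bigl(\log\Xi\le-n(u-6\varepsilon)\bigr)\le e^{\varepsilon n-\alpha n(u-6\varepsilon)}\le e^{-n(u-8\varepsilon)}.\qedhere
\]
\end{proof}

\subsection{Characteristic polynomials of stable matrices}

The last lemma is deterministic. It transfers a bound on $f$ from points far from the origin to a point close to it, provided that $f$ has no zeros in between.

\begin{lemma}\label{lem:potential}
For all $C_1,\delta,\varepsilon>0$ there are $\varepsilon'>0$ and finitely many points $\zeta_1,\dots,\zeta_m$ with $\re\zeta_j>2$ such that the following holds for every $n$. Let $W$ and $\overline W$ be real square matrices of the same size, at most $n$, with spectra in $\{\re\lambda\ge0\}$. Put $f(\zeta)=\det(\zeta I+W)/\det(\zeta I+\overline W)$. If
\[
\|W\|_{\HS}^2,\ \|\overline W\|_{\HS}^2\le C_1n,\qquad|\tr W-\tr\overline W|\le\varepsilon'n,\qquad\max_j|f(\zeta_j)|\le e^{\varepsilon'n},
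\]
then $|f(\delta)|\le e^{\varepsilon n}$.
\end{lemma}

\begin{proof}
Let $(\zeta_j)$ be dense in $\{\re\zeta>2\}$. Suppose that for every $m$ there is a counterexample with $\varepsilon'=1/m$ and the points $\zeta_1,\dots,\zeta_m$. Give mass $1/n$ to each eigenvalue of $W$, and likewise for $\overline W$. By Schur's inequality, these measures have second moments at most $C_1$. Along a subsequence they converge, together with their first moments, to measures $\nu$ and $\overline\nu$ on $\{\re\lambda\ge0\}$. The limits have equal masses, and $\int\re\lambda\,d(\nu-\overline\nu)=0$.

For $\re\zeta>0$, the functions $n^{-1}\log|f(\zeta)|$ converge to the harmonic function
\[
U(\zeta)=\int\log|1+\lambda/\zeta|\,d(\nu-\overline\nu)(\lambda).
\]
It satisfies $U\le0$ on $\{\re\zeta>2\}$ and $U(\delta)\ge\varepsilon$. For real $r>0$ we have $0\le r\log|1+\lambda/r|\le|\lambda|$, and the middle term tends to $\re\lambda$ as $r\to\infty$. By dominated convergence, $rU(r)\to0$.

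Harnack's inequality in the half-plane $\{\re\zeta>2\}$ gives $-U(2+r)\ge-U(3)/r$ for $r\ge1$. Hence $U(3)=0$. By the maximum principle $U$ vanishes on $\{\re\zeta>2\}$, and by analyticity it vanishes on $\{\re\zeta>0\}$. This contradicts $U(\delta)\ge\varepsilon$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{survey} I. Akjouj, M. Barbier, M. Clenet, W. Hachem, M. Ma\"ida, F. Massol, J. Najim, V. C. Tran, Complex systems in ecology: a guided tour with large Lotka--Volterra models and random matrices, Proc. R. Soc. A 480 (2024).

\bibitem{AHMN} I. Akjouj, W. Hachem, M. Ma\"ida, J. Najim, Equilibria of large random Lotka--Volterra systems with vanishing species: a mathematical approach, J. Math. Biol. 89 (2024).

\bibitem{AW} J.-M. Aza\"is, M. Wschebor, Level Sets and Extrema of Random Processes and Fields, Wiley, 2009.

\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo, R. van Handel, Matrix concentration inequalities and free probability, Invent. Math. 234 (2023) 419--487.

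\bibitem{BCNS} D. Belius, J. \v{C}ern\'y, S. Nakajima, M. Schmidt, Triviality of the geometry of mixed $p$-spin spherical Hamiltonians with external field, J. Stat. Phys. 186 (2022).

\bibitem{BFK} G. Ben Arous, Y. V. Fyodorov, B. A. Khoruzhenko, Counting equilibria of large complex systems by instability index, Proc. Natl. Acad. Sci. USA 118 (2021).

\bibitem{BN} P. Bizeul, J. Najim, Positive solutions for large random linear systems, Proc. Amer. Math. Soc. 149 (2021) 2333--2348.

\bibitem{SLOPE} M. Bogdan, X. Dupuis, P. Graczyk, B. Ko{\l}odziejek, T. Skalski, P. Tardivel, M. Wilczy\'nski, Pattern recovery by SLOPE, arXiv:2203.12086.

\bibitem{BC} C. Bordenave, D. Chafa\"i, Around the circular law, Probab. Surv. 9 (2012) 1--89.

\bibitem{Bunin} G. Bunin, Ecological communities with Lotka--Volterra dynamics, Phys. Rev. E 95 (2017) 042414.

\bibitem{CMN} M. Clenet, F. Massol, J. Najim, Equilibrium and surviving species in a large Lotka--Volterra system of differential equations, J. Math. Biol. 87 (2023).

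\bibitem{CPS} R. W. Cottle, J.-S. Pang, R. E. Stone, The Linear Complementarity Problem, Academic Press, 1992.

\bibitem{FK} Y. V. Fyodorov, B. A. Khoruzhenko, Nonlinear analogue of the May--Wigner instability transition, Proc. Natl. Acad. Sci. USA 113 (2016) 6827--6832.

\bibitem{Galla} T. Galla, Dynamically evolved community size and stability of random Lotka--Volterra ecosystems, EPL 123 (2018) 48004.

\bibitem{GHN} M.-Y. Gueddari, W. Hachem, J. Najim, Elliptic approximate message passing and an application to theoretical ecology, preprint, 2024.

\bibitem{KS} J. Kadmon, H. Sompolinsky, Transition to chaos in random neuronal networks, Phys. Rev. X 5 (2015) 041030.

\bibitem{May} R. M. May, Will a large complex system be stable?, Nature 238 (1972) 413--414.

\bibitem{OD} M. Opper, S. Diederich, Phase transition and $1/f$ noise in a game dynamical model, Phys. Rev. Lett. 69 (1992) 1616--1619.

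\bibitem{Ros1} V. Ros, F. Roy, G. Biroli, G. Bunin, A. M. Turner, Generalized Lotka--Volterra equations with random, nonreciprocal interactions: the typical number of equilibria, Phys. Rev. Lett. 130 (2023) 257401.

\bibitem{Ros2} V. Ros, F. Roy, G. Biroli, G. Bunin, Quenched complexity of equilibria for asymmetric generalized Lotka--Volterra equations, J. Phys. A 56 (2023) 305003.

\bibitem{Servan} C. A. Serv\'an, J. A. Capit\'an, J. Grilli, K. E. Morrison, S. Allesina, Coexistence of many species in random ecosystems, Nat. Ecol. Evol. 2 (2018) 1237--1242.

\bibitem{Stone} L. Stone, The feasibility and stability of large complex biological networks: a random matrix approach, Sci. Rep. 8 (2018) 8246.

\bibitem{TA} Y. Takeuchi, N. Adachi, The existence of globally stable equilibria of ecosystems of the generalized Volterra type, J. Math. Biol. 10 (1980) 401--415.

\bibitem{TV} T. Tao, V. Vu, Random matrices: universality of ESDs and the circular law (with an appendix by M. Krishnapur), Ann. Probab. 38 (2010) 2023--2065.

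\end{thebibliography}
\end{document}
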